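\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\sph}{\mathbb S^2}
\newcommand{\eh}{\mathcal H_+}
\newcommand{\ch}{\mathcal{CH}_+}
\newcommand{\hp}{\widehat\psi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\fR}{\mathfrak R}
\newcommand{\rmod}{r_{\mathrm{mod}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sech}{sech}

\title{The linearized curvature singularity along\\ the entire Kerr Cauchy horizon}
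\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the spin $-2$ Teukolsky field on the Cauchy horizon of a subextremal rotating Kerr black hole in terms of its values on the event horizon. Gurriaran found the leading term of this field near timelike infinity, for the tail given by Price's law. We obtain an expansion to all orders, for arbitrary polynomial tails. Its first coefficient is explicit and never vanishes, and the expansion yields the cancellation in every angular mode that was conjectured in that work. We then treat the rest of the Cauchy horizon. If no radiation enters through the left event horizon, each azimuthal mode is real analytic along all of it. We deduce that, for generic compactly supported data, the gauge invariant product of the two Teukolsky scalars is unbounded near every point of the Cauchy horizon. The proof combines a weighted energy estimate with a study of the interior reflection coefficient, which is shown to have exactly one real zero and to decay exponentially at high frequency.
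\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Kerr interior and Strong Cosmic Censorship}
Fix Kerr parameters $0<|a|<M$ and set
\[
d=\sqrt{M^2-a^2},\qquad r_\pm=M\pm d,\qquad \Delta=(r-r_+)(r-r_-),\qquad \Sigma=r^2+a^2\cos^2\theta .
\]
The black hole interior is the region $r_-<r<r_+$ in Boyer--Lindquist coordinates $(t,r,\theta,\phi)$. Let
\[
r^*=\int_M^r\frac{r'^2+a^2}{\Delta}\dd r',\quad \rmod=\int_M^r\frac a\Delta\dd r',\quad v=r^*+t,\quad u=r^*-t,\quad \phi_\pm=\phi\pm\rmod .
\]
The ingoing coordinates $(v,r,\theta,\phi_+)$ extend to the right event horizon $\eh=\{r=r_+,\ v\in\R\}$. The outgoing coordinates $(u,r,\theta,\phi_-)$ extend to the right Cauchy horizon $\ch=\{r=r_-,\ u\in\R\}$ and to the left event horizon. Timelike infinity $i_+$ corresponds to $v\to+\infty$ on $\eh$ and to $u\to-\infty$ on $\ch$.

The Kerr metric has many smooth extensions beyond $\ch$. Strong Cosmic Censorship predicts that a generic perturbation turns $\ch$ into a singularity. The metric stays continuous there \cite{DL}, so the singularity has to be sought in its derivatives.

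\subsection{Teukolsky equations}
Let $\Psi_0,\dots,\Psi_4$ be the Weyl scalars in the Kinnersley tetrad, which is regular at $\ch$, and let a dot denote linearization. The gauge invariant quantities
\[
\hp_{+2}=\dot\Psi_0,\qquad \hp_{-2}=(r-ia\cos\theta)^4\dot\Psi_4
\]
solve decoupled wave equations \cite{Teu}, recalled in Section \ref{sec:teuk}. The rescaled fields $\psi_s=\Delta^s\hp_s$ are the ones regular at $\eh$. For smooth compactly supported data, Price's law \cite{MZ,Mi} gives $\psi_{-2}\sim v^{-7}\sum_{|m|\le2}Q_mY_{m2}$ on $\eh$. Here $Y_{m\ell}$ are the spin $-2$ spherical harmonics, and the constants $Q_m$ are generically non-zero.

\subsection{Coordinate-independent curvature singularity}
The algebraic invariants of a vacuum curvature tensor are
\[
I=\Psi_0\Psi_4-4\Psi_1\Psi_3+3\Psi_2^2,\qquad J=\det(\Psi_{i+j})_{0\le i,j\le2},
\]
and the Kretschmann scalar is $16\re I$. Ori \cite{Ori2} argued that $\Psi_0\Psi_4$ dominates $I$ at the perturbed Cauchy horizon. This product also has an exact meaning. Along a smooth family of vacuum metrics through Kerr, with parameter $\varepsilon$, every $\Psi_i$ other than $\Psi_2$ is $O(\varepsilon)$. Expanding $I$ and $J$, as in \cite{BC}, gives
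\begin{equation}\label{eq:disc}
I^3-27J^2=81M^4(r-ia\cos\theta)^{-16}\,\hp_{+2}\hp_{-2}\,\varepsilon^2+O(\varepsilon^3)
\end{equation}
on compact subsets of the interior. So $\hp_{+2}\hp_{-2}$ is, up to a regular factor, the first non-zero variation of a scalar curvature invariant.

Gurriaran proved that $\hp_{+2}$ generically blows up along $\ch$ \cite{G24}. To decide where the product blows up, one must know where $\hp_{-2}$ is non-zero on $\ch$. The main theorem of \cite{G25} answers this near $i_+$. It states that for $u\ll-1$ and $r$ close to $r_-$,
\begin{equation}\label{eq:G25}
\hp_{-2}=u^{-8}\sum_{|m|\le2}C_mY_{m2}+O(|u|^{-8-\delta/2})+O(r-r_-).
\end{equation}
The ratio $C_m/Q_m$ is an integral, which for $m\neq0$ is stated there to be non-zero apart from exceptional values of $(a,M)$. The same paper finds that the mode $\ell=3$ also decays faster on $\ch$ than it is expected to on $\eh$, and conjectures such a cancellation for every $\ell$ \cite[end of Section 5.4]{G25}. It does not treat the rest of $\ch$.

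\subsection{Rough version of the main theorem and consequences}
The precise statement is Theorem \ref{thm:main}.

\begin{thm}[Main theorem, rough version]
Let $0<|a|<M$, and let $f$ and $g$ be the traces of $\psi_{-2}$ on $\eh$ and of $\hp_{-2}$ on $\ch$.
\begin{enumerate}
\item For any polynomial tail on $\eh$, one has the expansion $g(u)\sim\sum_{k\ge1}\cR_k(\partial_v^kf)(-u)$ as $u\to-\infty$. The $\cR_k$ are fixed operators on the sphere, and $\cR_1$ is explicit and injective. A tail $v^{-p}$ therefore produces exactly $|u|^{-p-1}$, and every angular mode gains a power.
\item If the initial data are smooth and compactly supported in the exterior, each azimuthal mode of $g$ is real analytic in $u\in\R$. If moreover $Q_m\ne0$ for some $m\ne0$, then every circle $\{u=u_0,\ \theta=\theta_0\}$ of $\ch$ contains a point near which $\hp_{+2}\hp_{-2}$ is unbounded.
\item For generic smooth compactly supported data, $g\neq0$ almost everywhere on $\ch$, and $\hp_{+2}\hp_{-2}$ is unbounded near every point of $\ch$.
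\end{enumerate}
\end{thm}

\begin{rem}\leavevmode
\begin{enumerate}
\item For Price's law we recover \eqref{eq:G25} from weaker assumptions, with the smaller error $O(|u|^{-8-\delta})+O((r-r_-)|u|^{-7})$ and with
\begin{equation}\label{eq:Cm}
C_m=-\frac7{12}M(r_+-r_-)^4(2+i\mu)(1+\mu^2)\frac{\pi\mu}{\sinh\pi\mu}\,Q_m,\qquad \mu=\frac{am}d .
\end{equation}
The fraction equals $1$ at $\mu=0$. Hence there are no exceptional parameters.
\item Item 1 also covers, at the linear level, the tail $v^{-6}$ that is expected on dynamical black holes (see \cite{G26}).
\item One cannot have $g\ne0$ everywhere. On each sphere $g$ is a section of a non-trivial line bundle, so it has a zero.
\item All our results are linear. We do not control the remainder in \eqref{eq:disc} up to $\ch$, and we do not prove Ori's conjecture that the Kretschmann scalar of the non-linear solution blows up.
\end{enumerate}
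\end{rem}

\subsection{Perturbations of black hole interiors}
The rate $u^{-8}$ was predicted by Ori \cite{Ori1}; see \cite{BKZ} for numerical work. The instability of the spin $+2$ field was proved by Sbierski \cite{Sb}, and its asymptotics were found in \cite{G24} by the method of \cite{MZint}. For the non-linear equations, Lipschitz inextendibility near $i_+$ has been proved under assumptions on or near the event horizon by Gurriaran \cite{G26} and by Luk and Sbierski \cite{LS}. Both proofs rest on the spin $+2$ component. Baire-generic inextendibility near Kerr is claimed in the preprints \cite{OAI}. The blow-up of the Kretschmann scalar is left open in \cite{G26}, which names the spin $-2$ component as the missing ingredient. To our knowledge, \eqref{eq:G25} was the best available description of that component.

The fixed-frequency study of the interior goes back to \cite{CH} and earlier. For scalar waves on Reissner--Nordstr\"om, Kehle and Shlapentokh-Rothman \cite{KSR} built a scattering theory, in which the reflection coefficient vanishes at zero frequency and the reflection map is injective. The idea of transporting tails through the low-frequency behavior of scattering coefficients is used in \cite{LOS}, and for spin $+2$ on Kerr in \cite{Sb}.

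\subsection{Structure of the proof}
\begin{enumerate}
\item An energy estimate shows that $\hp_{-2}$ at retarded time $u$ depends on $f(v)$ with a weight $e^{-\eta|v+u|}$. It is a red-shift estimate in the sense of \cite{DR}, and uses the favorable sign of the spin at both horizons, as in \cite{Sb,G24,G25}.
\item We may then replace $f$ by its Taylor polynomial at $v=-u$. Solutions polynomial in $v$ are frequency derivatives of mode solutions, so the $\cR_k$ are determined by the reflection coefficient $\fR_{m\ell}(\omega)$ near $\omega=0$. We compute $\fR'_{m\ell}(0)$ with Jacobi polynomials.
\item We show that $\fR_{m\ell}$ has no other real zero. The argument adapts Whiting's transformation \cite{Wh} from the exterior problem.
\item We show that $\fR_{m\ell}$ decays exponentially in $\omega$, with only a polynomial loss in $\ell$. We use the classical complex WKB argument for over-barrier reflection, on a contour that depends on $\ell$. This gives the analyticity that carries non-vanishing along all of $\ch$.
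\end{enumerate}

\subsection{Overview of the paper}
Section \ref{sec:prel} fixes notation. Section \ref{sec:main} states the main theorem and reduces it to four results. These are proved in Sections \ref{sec:energy} and \ref{sec:final}, using the analysis of the radial equation in Section \ref{sec:radial}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notations}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\sph)$, and $\langle v\rangle=1+|v|$. Spheres are identified with $\sph^2$-coordinates $(\theta,\phi_+)$ in the ingoing chart and $(\theta,\phi_-)$ in the outgoing chart. Implicit constants depend on $a$ and $M$. In asymptotic statements they may also depend on the solution. We abbreviate $\psi=\psi_{-2}$ and $\hp=\hp_{-2}=\Delta^2\psi$.

\subsection{The Teukolsky equations}\label{sec:teuk}
Let $T=\partial_t$ and $\Phi=\partial_\phi$. Thus $T=\partial_v$ in the ingoing chart and $T=-\partial_u$ in the outgoing chart. For spin $s$, set
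\[
\cK=(r^2+a^2)T+a\Phi,\qquad \cU=\frac{\Phi+is\cos\theta}{\sin\theta}+a\sin\theta\,T,
\]
\begin{equation}\label{eq:A}
\cA=\frac1{\sin\theta}\partial_\theta(\sin\theta\,\partial_\theta)+\cU^2-4ias\cos\theta\,T-s
=\eth\eth'+a^2\sin^2\theta\,T^2+2aT\Phi-2ias\cos\theta\,T,
\end{equation}
where $\eth\eth'$ is the spin-weighted Laplacian. In the ingoing chart the Teukolsky equation reads (see \cite[Section 2.5]{G25})
\begin{equation}\label{eq:in}
\Delta\partial_r^2\psi_s+2\cK\partial_r\psi_s+2(1-s)(r-M)\partial_r\psi_s+2(1-2s)rT\psi_s+\cA\psi_s=0 .
\end{equation}
In the outgoing chart, for $s=-2$, it reads
\begin{equation}\label{eq:out}
\Delta\partial_r^2\hp-2\cK\partial_r\hp-2(r-M)\partial_r\hp+6rT\hp+(\cA-4)\hp=0 .
\end{equation}
Both equations commute with $T$, $\Phi$ and $\cA$. The letter $Z$ denotes a product of these three operators, and $|Z|$ is its order, $\cA$ counting twice. Elliptic regularity and Sobolev embedding on $\sph$ give
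\begin{equation}\label{eq:sob}
\sup_{\sph}|\varphi|\lesssim\|\varphi\|_{H^2(\sph)}\lesssim\sum_{|Z|\le2}\|Z\varphi\| .
\end{equation}
The functions $v-r$ and $u-r$ increase along future causal curves, since their gradients have squared norm $-(r^2+2Mr+a^2\cos^2\theta)/\Sigma$ and the same time orientation as that of $-r$.

\subsection{Jacobi polynomials and spheroidal harmonics}
We use the following facts \cite[Chapter IV]{Sz}. They extend by analytic continuation to complex $\alpha,\beta$ with real part greater than $-1$. The polynomial $P_n=P_n^{(\alpha,\beta)}$ solves
\[
(1-x^2)P''+\big(\beta-\alpha-(\alpha+\beta+2)x\big)P'+n(n+\alpha+\beta+1)P=0 .
\]
It is orthogonal to all polynomials of lower degree for the bilinear form with weight $\varpi=(1-x)^\alpha(1+x)^\beta$ on $[-1,1]$. Moreover,
\begin{align}
\frac{\int xP_n^2\varpi}{\int P_n^2\varpi}&=\frac{\beta^2-\alpha^2}{(2n+\alpha+\beta)(2n+\alpha+\beta+2)},\label{eq:J1}\\
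\frac{\int P_n^2\varpi}{P_n(1)P_n(-1)}&=\frac{(-1)^n2^{\alpha+\beta+1}\,n!\,\Gamma(\alpha+1)\Gamma(\beta+1)}{(2n+\alpha+\beta+1)\,\Gamma(n+\alpha+\beta+1)}.\label{eq:J2}
\end{align}

Now let $s=-2$. The harmonics $Y_{m\ell}$, $\ell\ge\max(2,|m|)$, include the factor $e^{im\phi}$. They are orthonormal and satisfy $-\eth\eth'Y_{m\ell}=(\ell-2)(\ell+3)Y_{m\ell}$. We define the $H^k(\sph)$ norms through this basis. For real $\omega$, substituting $T=-i\omega$ and $\Phi=im$ in $-\cA$ gives the self-adjoint operator
\[
\Lambda_m(\omega)=-\eth\eth'-\omega(2am+4a\cos\theta)+\omega^2a^2\sin^2\theta .
\]
Its eigenvalues $\lambda_{m\ell}(\omega)$ are simple, since the solution regular at $\theta=0$ is unique up to a factor. By analytic perturbation theory \cite[Chapter VII]{Ka}, the eigenvalues and the normalized eigenfunctions $S_{m\ell}(\omega)$ are real analytic in $\omega$, with $S_{m\ell}(0)=Y_{m\ell}$.

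\begin{lem}\label{lem:ang}\leavevmode
\begin{enumerate}
\item $\langle S_{m\ell}(\omega),Y_{m\ell'}\rangle=O(\omega^{|\ell-\ell'|})$ as $\omega\to0$.
\item For each $m,\ell',k$ there are polynomials $\alpha_\ell(\omega)=O(\omega^{|\ell-\ell'|})$, $|\ell-\ell'|\le k$, such that $\alpha_{\ell'}(0)=1$ and $\sum_\ell\alpha_\ell S_{m\ell}=Y_{m\ell'}+O(\omega^{k+1})$.
\item $\lambda_{m\ell}'(0)=-2am-8am/(\ell(\ell+1))$.
\item For $|\omega|\ge1+|m|$,
\[
\lambda_{m\ell}\ge-C|\omega|,\qquad |\lambda_{m\ell}-(\ell-2)(\ell+3)|\lesssim\omega^2,\qquad \sup|S_{m\ell}|\lesssim\ell^2+\omega^2 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
The coefficient of $\omega^j$ in $\Lambda_m$ changes $\ell$ by at most $j$. By induction, the $j$-th Taylor coefficient $S^{(j)}_{m\ell}$ of $S_{m\ell}$ is a combination of the $Y_{m\ell'}$ with $|\ell'-\ell|\le j$. This proves item 1. Iterating $Y_{m\ell}=S_{m\ell}-\sum_{j\ge1}\omega^jS^{(j)}_{m\ell}$ up to order $k$ proves item 2.

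In the variable $x=\cos\theta$, the function $|Y_{m\ell}|^2$ is a multiple of $P_n^2\varpi$ with $\alpha=|m-2|$, $\beta=|m+2|$ and $2n+\alpha+\beta=2\ell$. So $\langle\cos\theta\,Y_{m\ell},Y_{m\ell}\rangle=2m/(\ell(\ell+1))$ by \eqref{eq:J1}, which gives item 3.

The first expression in \eqref{eq:A} shows that $\Lambda_m\ge-8|a\omega|-2$. The other two bounds in item 4 follow from the min-max principle and elliptic regularity.
\end{proof}

\section{Statement of the main theorem}\label{sec:main}

\subsection{Assumptions on the event horizon}
By a \emph{solution} we mean a smooth solution $\psi$ of \eqref{eq:in}, with $s=-2$, on $\{r_-<r\le r_+,\ v\in\R\}$. We write $f=\psi|_{\eh}$ and
\[
\|f\|_N(v)=\sum_{j+k\le N}\|T^jf(v)\|_{H^k(\sph)} .
\]

\begin{defi}
A solution is \emph{tempered} if $\|f\|_5$ grows at most polynomially as $v\to+\infty$. It is \emph{one-sided} if it vanishes for $v\ll0$ and there is $p>1$ such that $\|f\|_N\lesssim_N\langle v\rangle^{-p}$ for all $N$.
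\end{defi}

We use two tail conditions, both as $v\to+\infty$.
\begin{itemize}
\item[(A)] There are $p>0$, $0<\delta\le1$ and a finite sum of harmonics $Y\ne0$ such that
\[
\|T^j(f-v^{-p}Y)\|_5\lesssim v^{-p-j-\delta},\qquad j=0,1,2 .
\]
\item[(B)] The field $\psi_{+2}$ is a smooth solution of \eqref{eq:in} with $s=2$ in the interior. There are $q>0$, $r_0\in(r_-,r_+)$ and a $v$-independent solution $\Psi$, smooth on $[r_-,r_0]\times\sph$, such that on $\{r=r_0\}$,
\[
\|Z\partial_r^j(\psi_{+2}-v^{-q}\Psi)\|=o(v^{-q}),\qquad j\le1,\quad |Z|\le4 .
\]
The trace $\Psi_-=\Psi|_{r=r_-}$ is a non-zero finite sum of harmonics with $m\neq0$.
\end{itemize}

For smooth compactly supported data, we rely on the following known results. By \cite{MZ} together with \cite{SRTC}, in the form recorded in \cite[Section 3.1]{G25}, there are constants $Q_m$ and $\delta>0$ such that
\begin{equation}\label{eq:price}
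\Big\|T^j\Big(f-v^{-7}\sum_{|m|\le2}Q_mY_{m2}\Big)\Big\|_N\lesssim_{j,N}v^{-7-j-\delta}\qquad\text{for all }j,N .
\end{equation}
So (A) holds with $p=7$ if some $Q_m\neq0$. By \cite[Section 4]{G24}, (B) holds with $q=7$ if $Q_m\ne0$ for some $m\ne0$. If the data are supported in the right exterior, then the solution is one-sided, by \eqref{eq:price} and the monotonicity of $v-r$.

\subsection{Precise version of the main theorem}
With $\mu=am/d$, define the non-zero constants
\begin{equation}\label{eq:c}
c_{m\ell}=(-1)^\ell\,2M(r_+-r_-)^4\,\frac{(\ell-2)!}{(\ell+2)!}\,\Gamma(3+i\mu)\,\Gamma(2-i\mu).
\end{equation}

\begin{thm}[Main theorem, precise version]\label{thm:main}
Let $0<|a|<M$ and let $\psi$ be a tempered solution. Then $\hp$ extends continuously to all of $\ch$. Its trace $g$ has the following properties.
\begin{enumerate}
\item There are bounded operators $\cR_k:H^5(\sph)\to C^0(\sph)$, $k\ge1$, depending only on $a$ and $M$, such that for all $n\ge0$ and $\nu\in\R$ the bound $\|T^{n+1}f\|_5=O(v^{-\nu})$ implies
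\begin{equation}\label{eq:exp}
g(u)=\sum_{k=1}^n\cR_k(T^kf)(-u)+O(|u|^{-\nu})\qquad\text{as }u\to-\infty .
\end{equation}
The operator $\cR_k$ preserves $m$ and changes $\ell$ by at most $k-1$, and $\cR_1Y_{m\ell}=c_{m\ell}Y_{m\ell}$.
\item If \textup{(A)} holds, then $\cR_1Y\ne0$, and for $r_-\le r\le M$ and $u\le-1$,
\[
\hp=-p\,|u|^{-p-1}\cR_1Y+O(|u|^{-p-1-\delta})+O\big((r-r_-)|u|^{-p}\big).
\]
\item Write $(\cdot)_\ell$ for the projection on the mode $\ell$. Suppose that $\|T^jf\|_5=O(v^{-j})$ and $(T^jf)_\ell=O(v^{-p_\ell-j})$ for all $j$ and $\ell$, where $|p_{\ell+1}-p_\ell|\le1$. Then $(g)_\ell=O(|u|^{-p_\ell-1})$ for every $\ell$.
\item Suppose that $\psi\ne0$ is one-sided. Then each azimuthal mode $g_m$ is real analytic in $u\in\R$, and $g$ vanishes identically on at most a discrete set of spheres $\{u=u_0\}$. If \textup{(A)} holds, then $\supp g$ meets every circle $\{u=u_0,\ \theta=\theta_0\}$. If in addition $\psi$ has finitely many azimuthal modes, then $g\ne0$ almost everywhere on $\ch$.
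\item Let $\psi_{+2}$ satisfy \textup{(B)}. As $r\to r_-$, locally uniformly in $u\in\R$,
\begin{equation}\label{eq:prod}
\hp_{+2}\hp_{-2}=\Delta^{-2}v^{-q}\Big(\Psi_-(\theta,\phi_-+2\rmod)\,g(u,\theta,\phi_-)+o(1)\Big).
\end{equation}
This product is unbounded near every point of $\supp g$.
\item There is a fixed solution $\psi^0$, with smooth data compactly supported in the exterior, such that the following holds when $\psi$ is replaced by $\psi+c\psi^0$.
\begin{enumerate}
\item For all but countably many $c\in\mathbb C$, $g\ne0$ almost everywhere. Hence, for any $\psi_{+2}$ satisfying \textup{(B)}, the product \eqref{eq:prod} is unbounded near every point of $\ch$.
\item For a given such $\psi_{+2}$ and almost every $c$, the function $\re(\dot\Psi_0\dot\Psi_4)$ has $\limsup=+\infty$ and $\liminf=-\infty$ as $r\to r_-$, at almost every fixed $(u,\theta,\phi_-)$.
\end{enumerate}
\end{enumerate}
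\end{thm}

\begin{rem}\leavevmode
\begin{enumerate}
\item Item 2 with $p=7$ gives $C_m=-7c_{m2}Q_m$, which is \eqref{eq:Cm}. It uses no transversal derivative on $\eh$, and fewer tangential derivatives than \cite{G25}.
\item Item 3 is the cancellation conjectured in \cite{G25}. The expected rates on $\eh$ are $p_\ell=\ell+5$, and they give $(g)_\ell=O(|u|^{-\ell-6})$. The rates on $\eh$ belong to the exterior problem and are an assumption here.
\item No relation between $\psi_{+2}$ and $\psi_{-2}$ is assumed, so the theorem applies in particular when they come from the same metric perturbation. Item 6 allows arbitrary radiation through the left event horizon.
\end{enumerate}
\end{rem}

\subsection{Proof of the main theorem}
We deduce Theorem \ref{thm:main} from four results.

\begin{prop}\label{prop:reg}
If $\psi$ is tempered, then $\hp$ extends continuously to $\ch$. If $\|f\|_5=O(v^{-p})$, then $|\hp|+|\partial_r\hp|\lesssim|u|^{-p}$ for $r_-<r\le M$ and $u\le-1$.
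\end{prop}

\begin{prop}\label{prop:plus}
Under \textup{(B)}, $v^q\psi_{+2}-\Psi_-(\theta,\phi_+)\to0$ as $r\to r_-$, locally uniformly in $u\in\R$.
\end{prop}

\begin{thm}\label{thm:exp}
Item 1 of Theorem \ref{thm:main} holds.
\end{thm}

\begin{thm}\label{thm:an}
Let $\psi$ be one-sided. Then each $g_m$ is real analytic in $u\in\R$, with values in $C^0(\sph)$, and $g=0$ only if $\psi=0$. If the decay exponent satisfies $p>2$, then
\begin{equation}\label{eq:moment}
\int_\R u\,g(u)\dd u=\cR_1\int_\R f(v)\dd v .
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Item 2.} Use \eqref{eq:exp} with $n=1$ and $\nu=p+2$. Then integrate the bound on $\partial_r\hp$ of Proposition \ref{prop:reg} from $r_-$.

\emph{Item 3.} Take $n\ge p_\ell$ and $\nu=n+1$ in \eqref{eq:exp}. The mode $\ell$ of the $k$-th term involves only the modes $\ell'$ of $T^kf$ with $|\ell'-\ell|\le k-1$. Each of these decays with exponent $p_{\ell'}+k\ge p_\ell+1$.

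\emph{Item 4.} By Theorem \ref{thm:an}, some $g_m$ is analytic and not identically zero, so its zeros in $u$ are isolated. Under (A), choose $m$ with $(\cR_1Y)_m\ne0$. This function vanishes for only finitely many $\theta$. For every other $\theta$, item 2 shows that $u\mapsto g_m(u,\theta,\phi_-)$ is not identically zero, so its zeros are isolated. Hence $\supp g$ meets the circle over a dense set of $(u_0,\theta_0)$. By compactness of the circles it meets all of them.

If there are finitely many modes, $g$ itself is analytic in $u$. It is non-trivial on each line of constant $(\theta,\phi_-)$ where $\cR_1Y\neq0$, and Fubini's theorem concludes.

\emph{Item 5.} Formula \eqref{eq:prod} follows from Propositions \ref{prop:reg} and \ref{prop:plus}, since $\phi_+=\phi_-+2\rmod$. As $r\to r_-$ at fixed $u$, both $\Delta^{-2}v^{-q}$ and $|\rmod|$ tend to infinity. In particular $\phi_+$ runs around the circle infinitely often. Also $\Psi_-(\theta,\cdot)\not\equiv0$ for all but finitely many $\theta$. So the product is unbounded near a dense subset of $\supp g$, and hence near each of its points.

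\emph{Item 6.} We first construct $\psi^0$. The function $Y_{02}(\theta)$ is a stationary solution of \eqref{eq:in}. On an initial hypersurface crossing $\eh$, take the data of this solution near $\eh$ and cut them off for large $r$. Let $\varphi$ be the resulting axisymmetric solution in the exterior. The data of $T\varphi$ have compact support away from $\eh$. Extend them by zero, and let $\psi^0$ be the corresponding solution.

By \eqref{eq:price}, $\psi^0$ is one-sided with $p=7$, and $\varphi\to0$ along $\eh$. So its traces $f^0$ and $g^0$ satisfy $\int f^0\dd v=-Y_{02}$ and, by \eqref{eq:moment},
\[
\int u\,g^0\dd u=-c_{02}Y_{02}.
\]
The right-hand side is non-zero off the axis. Since $g^0$ is analytic in $u$, it is non-zero almost everywhere.

The sets $\{g+cg^0=0\}\cap\{g^0\neq0\}$ are disjoint for distinct $c$. So only countably many of them have positive measure. With item 5, this proves (a).

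For (b), fix a point of $\ch$ where $g^0\ne0$ and $\Psi_-(\theta,\cdot)\not\equiv0$. The numbers $w\in\mathbb C$ with $\re(w\Psi_-(\theta,\cdot))\equiv0$ form a proper real subspace. For almost every $c$, the number $w=(r_--ia\cos\theta)^{-4}(g+cg^0)$ lies outside it. Then $\re(w\Psi_-(\theta,\cdot))$ is non-zero and has mean zero, so it takes both signs. We conclude with \eqref{eq:prod} and Fubini's theorem.
\end{proof}

\section{Upper bounds in the interior}\label{sec:energy}

\subsection{Energy method}
We treat three cases at once:
\begin{center}
\begin{tabular}{cccccc}
case&field&$z$&$\tilde a$&$b$&range of $r$\\\hline
(a)&$\psi_{-2}$&$v$&$a$&$6$&$[M,r_+]$\\
(b)&$\hp_{-2}$&$u$&$-a$&$-2$&$(r_-,M]$\\
(c)&$\psi_{+2}$&$v$&$a$&$-2$&$(r_-,r_0]$
\end{tabular}
\end{center}
Put $\tilde\cK=(r^2+a^2)\partial_z+\tilde a\Phi$. By \eqref{eq:A}--\eqref{eq:out}, in each case the field and its $Z$-derivatives solve
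\begin{equation}\label{eq:model}
\Delta\partial_r^2\varphi+2\tilde\cK\partial_r\varphi+b(r-M)\partial_r\varphi+\frac1{\sin\theta}\partial_\theta(\sin\theta\,\partial_\theta\varphi)+\cU^2\varphi=O(1)\partial_z\varphi+O(1)\varphi .
\end{equation}
Set $X=\partial_r\varphi$, $W=\Delta X+2\tilde\cK\varphi$ and $|\nabla\varphi|^2=|\partial_\theta\varphi|^2+|\cU\varphi|^2$. Define
\[
E[\varphi]=\int_{\sph}\Big(|\Delta||X|^2+|W|^2+(1+|\Delta|)|\nabla\varphi|^2+|\varphi|^2\Big),\qquad F[\varphi]=E[\varphi]+\|X\|^2 .
\]
We have the identity $\frac12(W-\Delta X)-\tilde a\sin\theta\,\cU\varphi=\Sigma\partial_z\varphi-i\tilde as\cos\theta\,\varphi$, and $\Sigma\ge r_-^2$. Therefore
\begin{equation}\label{eq:dz}
\|\partial_z\varphi\|^2\lesssim E[\varphi].
\end{equation}

\begin{lem}\label{lem:energy}
Let $r_2$ be the upper end of the range of $r$. There are $\kappa,\eta_0>0$ such that, in the coordinates $(r,\zeta)$ with $\zeta=z+\kappa(r_2-r)$,
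\begin{multline*}
\int_{\zeta_0}^{\zeta_1}e^{-2\eta_0(\zeta_1-\zeta)}E(r_1,\zeta)\dd\zeta+\int_{r_1}^{r_2}F(r,\zeta_1)\dd r\\
\lesssim\int_{\zeta_0}^{\zeta_1}e^{-2\eta_0(\zeta_1-\zeta)}E(r_2,\zeta)\dd\zeta+e^{-2\eta_0(\zeta_1-\zeta_0)}\int_{r_1}^{r_2}F(r,\zeta_0)\dd r .
\end{multline*}
This holds uniformly in $\zeta_0<\zeta_1$ and in $r_1$ in the range.
\end{lem}
\begin{proof}
In Appendix \ref{app} we construct $\mathcal J$ such that, for some $c_0,C>0$,
\begin{equation}\label{eq:diff}
-\partial_rE+\partial_z\mathcal J+c_0F\le CE,\qquad c_0F-CE\le\mathcal J\le CF .
\end{equation}
For $\kappa$ large, $\tilde F=\mathcal J+\kappa E$ is comparable to $F$. In the new coordinates the first inequality becomes $-\partial_rE+\partial_\zeta\tilde F+c_0F\le CE$. For $\eta_0$ small, the weight $G=e^{Cr+2\eta_0\zeta}$ thus satisfies
\[
-\partial_r(GE)+\partial_\zeta(G\tilde F)\le0 .
\]
Integrate this over $[r_1,r_2]\times[\zeta_0,\zeta_1]$.
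\end{proof}

\subsection{Localization estimate for the spin $-2$ field}
For $v_0\in\R$ and $\eta>0$, define, with $F$ and $\zeta$ as in case (a),
\[
D(v_0)^2=\sum_{|Z|\le4}\int_M^{r_+}F[Z\psi](r,\zeta=v_0)\dd r,
\]
\[
\cN(v)=\sup_{v'\ge v_0}e^{-\eta|v-v'|}\|f\|_5(v')+e^{-\eta(v-v_0)}D(v_0).
\]

\begin{prop}\label{prop:loc}
There are $\eta,L>0$ such that every tempered solution satisfies
\begin{align*}
|\psi|&\lesssim\cN(v)&&\text{for }M\le r\le r_+,\ v\ge v_0+L,\\
|\hp|+|\partial_r\hp|&\lesssim\cN(-u)&&\text{for }r_-<r\le M,\ -u\ge v_0+L .
\end{align*}
The constants do not depend on $\psi$ or $v_0$.
\end{prop}
\begin{proof}
Take $\eta=\min(\eta_0/2,\,d/(4M^2))$ and $L=\kappa d+2$. We use throughout that $\cN(v')\le e^{\eta|v-v'|}\cN(v)$.

\emph{Step 1: the region $r\ge M$.} On $\eh$ the energy contains only tangential derivatives, so $E[Z\psi]\lesssim\|f\|_5^2$ there for $|Z|\le4$. Lemma \ref{lem:energy} in case (a), with $\zeta_0=v_0$, gives
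\begin{equation}\label{eq:step1}
\int_{v-1}^vE[Z\psi](r,v')\dd v'\lesssim\cN(v)^2,\qquad M\le r\le r_+,\quad v\ge v_0+1 .
\end{equation}
The bound on $\psi$ follows from \eqref{eq:sob}, \eqref{eq:dz} and Sobolev embedding in $v$.

\emph{Step 2: the region $r\le M$.} On $\{r=M\}$ we have $u=-v$, and $E[Z\hp]$ is comparable to $E[Z\psi]$. Apply Lemma \ref{lem:energy} in case (b), with $r_1=r$ and $\zeta_1=u+\kappa(M-r)$, and let $\zeta_0\to-\infty$.

The last term of the lemma tends to zero along a sequence. Indeed, on the compact range $[r_1,M]$ the equation is strictly hyperbolic with time $r$, and its coefficients do not depend on $u$. The standard local energy estimate and \eqref{eq:step1} therefore bound the integral of $F$ over $[r_1,M]\times[\zeta_0,\zeta_0+1]$ by $C(r_1)\cN(-\zeta_0)^2$, and $\eta<\eta_0$.

Summing \eqref{eq:step1} over unit intervals, we obtain
\[
\int_{u-1}^uE[Z\hp](r,u')\dd u'\lesssim\cN(-u)^2 .
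\]
As in Step 1, this gives $|Z\hp|\lesssim\cN(-u)$ for $|Z|\le2$. On $\{r=M\}$ the energy also controls $\partial_r$, so $|\partial_r\hp|\lesssim\cN(-u)$ there.

\emph{Step 3: the transversal derivative.} By \eqref{eq:out}, $X=\partial_r\hp$ satisfies
\[
(\Delta\partial_r-2\cK)X+2(M-r)X=-(6rT+\cA-4)\hp=O(\cN(-u)).
\]
Follow the integral curves of $\Delta\partial_r-2\cK$ from $\{r=M\}$, with parameter $\sigma\ge0$. Along them, $M-r=d\tanh(d\sigma)$ and $0<\mathrm du/\mathrm d\sigma\le4M^2$. The damping factor between $\sigma'$ and $\sigma$ is
\[
\frac{\cosh^2(d\sigma')}{\cosh^2(d\sigma)}\le4e^{-2d(\sigma-\sigma')},
\]
while $\cN(-u)$ changes by a factor at most $e^{d(\sigma-\sigma')}$. Integration gives $|X|\lesssim\cN(-u)$.
\end{proof}

Proposition \ref{prop:reg} follows, because $v_0$ is arbitrary and $\hp$ is Lipschitz in $r$, locally uniformly in $u$.

\begin{rem}\label{rem:global}
Suppose that $D(v_0)$ grows at most polynomially as $v_0\to-\infty$. This is the case if $\psi$ is one-sided, or is a polynomial in $v$ times $e^{-i\omega v}$ with $\omega$ real. Then we may let $v_0\to-\infty$, and the estimates hold for all $v$ and $u$ with
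\[
\cN(v)=\sup_{v'\in\R}e^{-\eta|v-v'|}\|f\|_5(v').
\]
\end{rem}

\subsection{The spin $+2$ field}
For Price's law, Proposition \ref{prop:plus} is due to \cite{G24}. The following proof covers all $q$.

\begin{proof}[Proof of Proposition \ref{prop:plus}]
Fix $u_1$. By the monotonicity of $u-r$, the solution in $\{u\le u_1,\ r\le r_0\}$ does not depend on its data on $\{r=r_0,\ v\ll0\}$. We cut these data off. By the monotonicity of $v-r$, the new solution vanishes for $v\ll0$.

For $v_*$ large and $|Z|\le2$, apply Lemma \ref{lem:energy} in case (c) to the exact solution $Z(\psi_{+2}-v_*^{-q}\Psi)$. Take a fixed $\zeta_0\ll0$, and take $r_1=r$ and $\zeta_1=v_*+\kappa(r_0-r)$. The flux at $\zeta_0$ comes only from $\Psi$, and contributes $O(e^{-2\eta_0v_*})$. On $\{r=r_0\}$, the energy is bounded for $v\le1$, and for $v\geq1$ it satisfies
\[
E^{1/2}\lesssim|v^{-q}-v_*^{-q}|+o(v^{-q}).
\]
Its weighted integral is thus $o(v_*^{-2q})$. By \eqref{eq:sob} and \eqref{eq:dz}, $v_*^q\psi_{+2}-\Psi\to0$ on $\{v=v_*\}$ as $v_*\to\infty$, uniformly in $r\in(r_-,r_0]$. Finally, $v\to\infty$ as $r\to r_-$ with $u$ bounded.
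\end{proof}

\section{The reflection coefficient}\label{sec:radial}

\subsection{Definition and main properties}
Fix $m$, $\ell$ and a real $\omega$. Write
\[
\lambda=\lambda_{m\ell}(\omega),\quad K=(r^2+a^2)\omega-am,\quad K_\pm=K(r_\pm),\quad \Theta=\omega r^*-m\rmod,\quad \rho=\Delta^2e^{-2i\Theta}.
\]
The function $e^{-i\omega v}R(r)S_{m\ell}(\omega)$ solves \eqref{eq:in} if and only if
\begin{equation}\label{eq:rad}
\mathcal L_\omega R:=\Delta R''+\big(6(r-M)-2iK\big)R'-(\lambda+10i\omega r)R=0 .
\end{equation}
Equivalently, $(\Delta\rho R')'=\rho(\lambda+10i\omega r)R$. The exponents at $r_\pm$ are $0$ and $-2\pm iK_\pm/d$. Let $R$ be the solution analytic at $r_+$ with $R(r_+)=1$. Let $R^-$ be the solution analytic at $r_-$ with $R^-(r_-)=1$. Both depend analytically on $\omega$.

For the mode solution built from $R$, we have $\hp=e^{i\omega u}\rho R\,S_{m\ell}(\omega)$ in the outgoing chart. By Remark \ref{rem:global}, $\rho R$ and $(\rho R)'$ are bounded on $(r_-,M]$, locally uniformly in $\omega$. So the \emph{reflection coefficient}
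\[
\fR_{m\ell}(\omega)=\lim_{r\to r_-}\rho R
\]
exists. Since $\Delta\rho R'=\Delta(\rho R)'-(4(r-M)-2iK)\rho R$, we also get
\begin{equation}\label{eq:wr}
(4d+2iK_-)\,\fR_{m\ell}=\lim_{r\to r_-}\Delta\rho R'=\Delta\rho\,\big(R'R^--R\,(R^-)'\big).
\end{equation}
The last expression is independent of $r$. In particular $\fR_{m\ell}$ is real analytic in $\omega$.

\begin{thm}\label{thm:refl}
For all $0<|a|<M$ and all $m,\ell$:
\begin{enumerate}
\item $\fR_{m\ell}(0)=0$ and $i\fR_{m\ell}'(0)=c_{m\ell}$.
\item $\fR_{m\ell}(\omega)\ne0$ for every real $\omega\ne0$.
\item $|\fR_{m\ell}(\omega)|\le C(\ell+|\omega|)^Ce^{-c_1|\omega|}$ for $|\omega|\ge C(1+|m|)$, where $C,c_1>0$ depend only on $a$ and $M$.
\end{enumerate}
\end{thm}

\subsection{Zero frequency}
\begin{proof}[Proof of item 1]
Let $x=(r-M)/d$, $n=\ell-2$, $\alpha=2+i\mu$ and $\beta=2-i\mu$. At $\omega=0$, equation \eqref{eq:rad} is the Jacobi equation, and $\rho=\rho_0:=d^4(1-x)^\alpha(1+x)^\beta$. Hence $R$ equals the polynomial $P=P_n(x)/P_n(1)$, and $\fR_{m\ell}(0)=0$.

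For general $\omega$, Green's identity and \eqref{eq:wr} give
\[
(4d+2iK_-)\,\fR_{m\ell}(\omega)\,P(r_-)=\int_{r_-}^{r_+}\rho R\,\mathcal L_\omega P\dd r .
\]
Here $\mathcal L_\omega P=(\mathcal L_\omega-\mathcal L_0)P$. Divide by $\omega$ and let $\omega\to0$. By dominated convergence,
\begin{equation}\label{eq:deriv}
2d(2-i\mu)\,\fR'_{m\ell}(0)\,P(r_-)=-\int_{r_-}^{r_+}\rho_0P\Big(2i(r^2+a^2)P'+\big(10ir+\lambda'_{m\ell}(0)\big)P\Big)\dd r .
\end{equation}
Let $h=\int\rho_0P^2\dd r$. By \eqref{eq:J1}, $\int(r-M)\rho_0P^2\dd r=\bar xh$ with $\bar x=-2iam/(\ell(\ell+1))$. We split $r^2+a^2=\Delta+2Mr$. An integration by parts and orthogonality give, respectively,
\[
\int2\rho_0\Delta PP'\dd r=-(6\bar x+2iam)h,\qquad \int\rho_0\,rPP'\dd r=nh .
\]
The integral in \eqref{eq:deriv} therefore equals
\[
\big(4i\bar x+2am+\lambda'_{m\ell}(0)+iM(4n+10)\big)h=2iM(2\ell+1)h,
\]
because the first three terms cancel by Lemma \ref{lem:ang}. By \eqref{eq:J2},
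\[
\frac{(2\ell+1)h}{P(r_-)}=(-1)^\ell(2d)^5\frac{(\ell-2)!}{(\ell+2)!}\Gamma(3+i\mu)\Gamma(3-i\mu).
\]
Substituting in \eqref{eq:deriv} and using $\Gamma(3-i\mu)=(2-i\mu)\Gamma(2-i\mu)$ yields \eqref{eq:c}.
\end{proof}

\subsection{Absence of other real zeros}
\begin{proof}[Proof of item 2]
Suppose that $\fR_{m\ell}(\omega)=0$ with $\omega\ne0$. We use only that $\lambda$ and $m$ are real, so after complex conjugation we may assume $\omega>0$. By \eqref{eq:wr}, $R$ is proportional to $R^-$. It is thus analytic at both finite singular points, and hence entire.

\emph{Step 1: Fourier transform in $r$.} Put $x=r-M$ and $\gamma=2iM\omega$. In each of finitely many sectors covering a neighborhood of infinity, \eqref{eq:rad} has a basis of solutions asymptotic to $x^{-5}$ and $e^{2i\omega x}x^{-1+2\gamma}$ \cite[Chapter 7]{Ol}. So $|e^{-i\omega x}R|\lesssim e^{\omega|\im x|}/|x|$ for large complex $x$. By the Paley--Wiener theorem,
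\[
R=\int e^{i\xi x}H(\xi)\dd\xi,\qquad H\in L^2,\quad \supp H\subset[0,2\omega].
\]
Let $\tau=2\omega-\xi$ and $k_0=2M^2\omega-am$, so that $K=\omega\Delta+2M\omega x+k_0$. Equation \eqref{eq:rad} becomes, in the sense of distributions on $\R$,
\begin{equation}\label{eq:dual}
B'+(d^2\xi\tau-2k_0\xi+\lambda+5\gamma)H=0,\qquad B:=(\xi\tau H)'+\big((6-2\gamma)\xi-10\omega\big)H .
\end{equation}
Thus $B$ is continuous. As it vanishes outside $[0,2\omega]$, we have $B(0)=B(2\omega)=0$.

\emph{Step 2: the endpoints.} On $(0,2\omega)$, equation \eqref{eq:dual} reads
\[
\xi\tau H''+\big((2-2\gamma)\xi-6\omega\big)H'+(3\gamma+V)H=0,\qquad V=4+\lambda+d^2\xi\tau-2k_0\xi\in\R .
\]
The exponents at $\xi=0$ are $0$ and $4$, and $B(0+)=-8\omega H(0+)$. Hence $H=O(\xi^4)$ and $H'=O(\xi^3)$. The exponents at $\tau=0$ are $0$ and $-2\gamma$, so
\[
H=h_1(1+O(\tau))+h_2\tau^{-2\gamma}(1+O(\tau)).
\]
This gives $B(2\omega-)=-4\omega\gamma h_1$, and hence $h_1=0$.

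\emph{Step 3: a conserved flux.} The function $G=\tau^\gamma H$ solves
\[
\xi\tau G''+(2\xi-6\omega)G'+\big(V+4M^2\omega^2\xi/\tau\big)G=0,
\]
whose coefficients are real. Therefore $\xi^{-3}\tau\im(\overline GG')$ is constant. Its limit at $\xi=0$ is $0$, and its limit at $\xi=2\omega$ is $(2\omega)^{-3}\,2M\omega|h_2|^2$. So $h_2=0$ and $H=0$, which contradicts $R(r_+)=1$.
\end{proof}

\subsection{High frequency}
\begin{proof}[Proof of item 3]
Write $r=M-d\tanh y$, so that $\Delta\partial_r=d\,\partial_y$. We work in a strip $|\im y|\le\delta_0$, and in this proof primes denote $y$-derivatives. Let $k=K/d=\Theta'$. The function $w=e^{-i\Theta}R$ satisfies
\[
w''-4\tanh y\,w'+\big(k^2+ik'-4ik\tanh y+(\lambda+10i\omega r)\sech^2y\big)w=0 .
\]
Since $\lambda\ge-C|\omega|$, this has the form
\begin{equation}\label{eq:wkb}
w''+\pi_0^2w=O(1)w'+O(|\omega|)w,\qquad \pi_0^2:=k^2+\max(\lambda,0)\sech^2y .
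\end{equation}

\emph{Step 1: the contour.} Take $\delta_0$ small and $|\omega|/(1+|m|)$ large. In the strip, $|k|$ is comparable to $|\omega|$, $|\arg(k/\omega)|\le\pi/8$ and $|\arg\sech^2y|\le\pi/4$. The two terms of $\pi_0^2$ therefore cannot cancel. The principal root $\pi_0$ is holomorphic in the strip, is real on the real axis, and satisfies
\[
|\arg\pi_0|\le\pi/8,\qquad \re\pi_0\ge c_2|\omega|,\qquad |\pi_0'|\lesssim|\pi_0| ,
\]
uniformly in $\lambda$. For each real $x$ there is thus a unique $\vartheta(x)\in[-\delta_0,\delta_0]$ with
\[
\int_0^{\vartheta(x)}\re\pi_0(x+i\sigma)\dd\sigma=-c_2\delta_0\,\omega .
\]
The curve $y(x)=x+i\vartheta(x)$ is a level curve of $\im\int_0^y\pi_0$. Along it, $\pi_0\,\mathrm dy/\mathrm dx$ is real and $|\mathrm dy/\mathrm dx|\le2$.

By \eqref{eq:wkb}, the functions $w_\pm=w'/\pi_0\pm iw$ satisfy
\[
w_\pm'=\pm i\pi_0w_\pm+O(|w_+|+|w_-|).
\]
Along the curve the first term only rotates the phase. So $|w_+|+|w_-|$ grows by at most a factor $e^{C|x-x'|}$ between the parameters $x'$ and $x$.

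\emph{Step 2: the ends.} Let $N=\ell^2+\omega^2$. The Taylor coefficients of $R$ at $r_+$ and of $R^-$ at $r_-$ obey three-term recurrences. The leading factor is $(j+1)(\pm2d(j+3)-2iK_\pm)$, and the other coefficients are $O(N(j+1)^2)$. So the $j$-th Taylor coefficient is at most $(CN)^j$.

Put $x_1=\frac12\log N+C'$ with $C'$ large. Then $R$ and $R'$ are bounded at $y(-x_1)$, and $R^-$ and $(R^-)'$ are bounded at $y(x_1)$. On the segments $\re y=\pm x_1$ we have $|\lambda\sech^2y|\lesssim1$, so $|\pi_0|\lesssim|\omega|$ and $|\vartheta(\pm x_1)|\gtrsim1$. The sign of $\vartheta$ is opposite to that of $\re k$. Hence, for some $c_1>0$,
\[
\im\Theta(y(\pm x_1))=\int_0^{\vartheta(\pm x_1)}\re k(\pm x_1+i\sigma)\dd\sigma\le-c_1|\omega| .
\]

\emph{Step 3: conclusion.} By Step 2, $|w_+|+|w_-|\lesssim e^{-c_1|\omega|}$ at $y(-x_1)$. By Step 1, $|w|+|w'|\lesssim N^Ce^{-c_1|\omega|}$ at $y(x_1)$. At the latter point, $\tilde w=e^{-i\Theta}R^-$ satisfies $|\tilde w|+|\tilde w'|\lesssim N$. Identity \eqref{eq:wr} extends holomorphically to the strip, where it reads
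\[
(4d+2iK_-)\fR_{m\ell}=d\,\Delta^2(w'\tilde w-w\tilde w').
\]
Evaluating it at $y(x_1)$ proves the bound.
\end{proof}

\section{The spin $-2$ field on the Cauchy horizon}\label{sec:final}

\subsection{Expansion near timelike infinity}
\begin{proof}[Proof of Theorem \ref{thm:exp}]
\emph{Step 1: polynomial solutions.} Fix $Y=Y_{m\ell'}$ and $k\ge0$, and take $\alpha_\ell$ from Lemma \ref{lem:ang}. Consider the finite sum of mode solutions
\[
\psi_\omega=\sum_\ell\alpha_\ell(\omega)\,e^{-i\omega v}R_{m\ell}(r;\omega)\,S_{m\ell}(\omega).
\]
Its traces on $\eh$ and $\ch$ are
\[
e^{-i\omega v}\big(Y+O(\omega^{k+1})\big)\qquad\text{and}\qquad e^{i\omega u}\sum_\ell\alpha_\ell\fR_{m\ell}S_{m\ell}.
\]
Remark \ref{rem:global} applies to each $\omega$-derivative of $\psi_\omega$, locally uniformly in $\omega$. So differentiation in $\omega$ commutes with the limit $r\to r_-$.

The solution $\frac1{k!}(i\partial_\omega)^k\psi_\omega|_{\omega=0}$ is polynomial in $v$ and has trace $v^kY/k!$ on $\eh$. Its trace on $\ch$ at $u=0$ is
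\[
\cR_kY:=\frac1{k!}(i\partial_\omega)^k\Big|_{\omega=0}\sum_\ell\alpha_\ell\,\fR_{m\ell}\,S_{m\ell}.
\]
By Lemma \ref{lem:ang} and Theorem \ref{thm:refl}, the component of this sum along $Y_{m\ell''}$ is $O(\omega^{1+|\ell'-\ell''|})$. Hence $\cR_0=0$, the operator $\cR_k$ changes $\ell$ by at most $k-1$, and $\cR_1Y=c_{m\ell'}Y$.

Extend the construction linearly to finite sums $Y$. Remark \ref{rem:global} gives $\sup|\cR_kY|\lesssim_k\|Y\|_{H^5}$, so $\cR_k$ extends to $H^5(\sph)$. After translation in $t$, the data $(v-v_*)^kY/k!$ produce the value $\cR_kY$ on $\ch$ at $u=-v_*$.

\emph{Step 2: comparison.} Let $v_*=-u$ be large. Let $\Pi$ be the Taylor polynomial of $f$ of degree $n$ at $v_*$, and let $\Pi_j$ be its projection on the modes $\ell\le j$. Step 1 provides a polynomial solution $\psi_j$ with trace $\Pi_j$ on $\eh$. We apply Proposition \ref{prop:loc} to $\psi-\psi_j$, with $v_0=0$.

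The coefficients of $\Pi$ are polynomially bounded in $v_*$ in $H^5$. Lemma \ref{lem:energy}, with $\zeta_1=0$ and $\zeta_0\to-\infty$, then bounds the quantity $D(0)$ of $\psi_j$ by a power of $v_*$, uniformly in $j$. Letting $j\to\infty$, we obtain
\[
\Big|g(u)-\sum_{k=1}^n\cR_k(T^kf)(v_*)\Big|\lesssim\sup_{v\ge0}e^{-\eta|v-v_*|}\|f-\Pi\|_5(v)+e^{-\eta v_*/2}.
\]
By Taylor's formula, $\|f-\Pi\|_5(v)$ is bounded by $\langle v-v_*\rangle^{n+1}$ times the supremum of $\|T^{n+1}f\|_5$ between $v$ and $v_*$. This is $O(\langle v-v_*\rangle^{n+1+|\nu|}v_*^{-\nu})$, which proves \eqref{eq:exp}.
\end{proof}

\subsection{Analyticity along the entire Cauchy horizon}
\begin{proof}[Proof of Theorem \ref{thm:an}]
\emph{Step 1: the scattering identity.} By Remark \ref{rem:global}, we have $|\psi|\lesssim\langle v\rangle^{-p}$ for $r\ge M$ and $|\hp|\lesssim\langle u\rangle^{-p}$ for $r\le M$, with $p>1$. Put
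\[
\tilde f(\omega)=\int fe^{i\omega v}\dd v,\qquad \tilde g(\omega)=\int ge^{-i\omega u}\dd u .
\]
The function $\varphi(r)=\int\langle\psi(r,v),S_{m\ell}(\omega)\rangle e^{i\omega v}\dd v$ is continuous on $(r_-,r_+]$, and solves \eqref{eq:rad} in the sense of distributions. The second Frobenius solution at $r_+$ is unbounded, so $\varphi=\langle\tilde f,S_{m\ell}\rangle R$. In the outgoing chart,
\[
\rho\varphi=\int\langle\hp(r,u),S_{m\ell}(\omega)\rangle e^{-i\omega u}\dd u .
\]
Letting $r\to r_-$ and using dominated convergence, we find
\begin{equation}\label{eq:scat}
\langle\tilde g(\omega),S_{m\ell}(\omega)\rangle=\fR_{m\ell}(\omega)\,\langle\tilde f(\omega),S_{m\ell}(\omega)\rangle .
\end{equation}
If $g=0$, then $f=0$ by Theorem \ref{thm:refl}, and then $\psi=0$ by Remark \ref{rem:global}.

\emph{Step 2: analyticity.} For all $j$ and $k$,
\[
|\omega|^j|\lambda_{m\ell}|^k|\langle\tilde f,S_{m\ell}\rangle|\le\int\|T^j\cA^kf\|\dd v<\infty .
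\]
By Lemma \ref{lem:ang}, $\langle\tilde f,S_{m\ell}\rangle$ thus decays faster than any power of $\ell+|\omega|$ in the range $|\omega|\ge C(1+|m|)$. Summing \eqref{eq:scat} over $\ell$ and using Theorem \ref{thm:refl}, we get
\[
\sup_{\sph}|\tilde g_m(\omega)|\lesssim e^{-c_1|\omega|}
\]
in this range. For the remaining $\omega$, $\tilde g_m$ is bounded because $g$ is integrable. By Fourier inversion, $g_m$ extends holomorphically to the strip $|\im u|<c_1$.

\emph{Step 3: the moment.} If $p>2$, then $\tilde f$ and $\tilde g$ are $C^1$. By \eqref{eq:scat}, $\tilde g(0)=0$. Differentiating \eqref{eq:scat} at $\omega=0$ then gives
\[
\langle i\tilde g'(0),Y_{m\ell}\rangle=c_{m\ell}\langle\tilde f(0),Y_{m\ell}\rangle,
\]
which is \eqref{eq:moment}.
\end{proof}

\subsection{A converse estimate}
Item 1 of Theorem \ref{thm:main}, with $n=0$, says that $g$ decays at least as fast as $Tf$. The absence of other real zeros of $\fR_{m\ell}$ gives a converse on every bounded range of frequencies, without assuming any profile for the tail.

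\begin{cor}
Let $\psi$ be one-sided, and suppose that $g=O(|u|^{-\nu})$ as $u\to-\infty$, with $\nu>1$. Then for all $m$, $\ell$ and $\chi\in C_c^\infty(\R)$,
\[
\partial_v\int\chi(\omega)\,\langle\tilde f(\omega),S_{m\ell}(\omega)\rangle\,e^{-i\omega v}\dd\omega=O(\langle v\rangle^{-\nu}).
\]
\end{cor}
\begin{proof}
By Remark \ref{rem:global}, $g$ decays exponentially as $u\to+\infty$. By Theorem \ref{thm:refl}, the function $\omega\chi/\fR_{m\ell}$ is smooth and compactly supported. By \eqref{eq:scat}, the left-hand side therefore equals $\int\langle g(u),k(u+v)\rangle\dd u$ for a Schwartz function $k$ with values in $L^2(\sph)$.
\end{proof}

\appendix
\section{Computations for the energy method}\label{app}
We prove \eqref{eq:diff}. The operators $\partial_\theta$ and $(\Phi+is\cos\theta)/\sin\theta$ are the components of the standard connection on spin-weighted scalars. So, for smooth spin-weighted $\chi$,
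\[
\int_{\sph}\overline\chi\Big(\frac1{\sin\theta}\partial_\theta(\sin\theta\,\partial_\theta\varphi)+\cU^2\varphi\Big)
=-\int_{\sph}\big(\overline{\partial_\theta\chi}\,\partial_\theta\varphi+\overline{\cU\chi}\,\cU\varphi\big)+\partial_z\int_{\sph}\tilde a\sin\theta\,\overline\chi\,\cU\varphi .
\]
Both $\partial_\theta$ and $\cU$ commute with $\partial_r$ and $\tilde\cK$.

Multiply \eqref{eq:model} by $2\overline X$, take real parts and integrate over $\sph$. Using $\Delta=-|\Delta|$, $\Delta'=2(r-M)$ and \eqref{eq:dz}, we get
\begin{multline*}
-\partial_r\int_{\sph}\big(|\Delta||X|^2+|\nabla\varphi|^2\big)+\partial_z\int_{\sph}\Big(2(r^2+a^2)|X|^2+2\tilde a\sin\theta\re(\overline X\cU\varphi)\Big)\\
+(2b-2)(r-M)\|X\|^2=O(E^{1/2}\|X\|).
\end{multline*}
Next, \eqref{eq:model} can be written as
\[
\partial_rW+\frac1{\sin\theta}\partial_\theta(\sin\theta\,\partial_\theta\varphi)+\cU^2\varphi=O(|X|+|\partial_z\varphi|+|\varphi|).
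\]
Multiplying by $-2\overline W$ and proceeding in the same way gives
\[
-\partial_r\int_{\sph}\big(|W|^2+|\Delta||\nabla\varphi|^2\big)+\partial_z\int_{\sph}\Big(2(r^2+a^2)|\nabla\varphi|^2-2\tilde a\sin\theta\re(\overline W\cU\varphi)\Big)=O(E+E^{1/2}\|X\|).
\]
Finally, $|\partial_r\|\varphi\|^2|\le2E^{1/2}\|X\|$. Adding the three relations, we obtain
\[
-\partial_rE+\partial_z\mathcal J+(2b-2)(r-M)\|X\|^2\le C(E+E^{1/2}\|X\|),
\]
where
\[
\mathcal J=\int_{\sph}\Big(2(r^2+a^2)\big(|X|^2+|\nabla\varphi|^2\big)+2\tilde a\sin\theta\re\big((\overline X-\overline W)\cU\varphi\big)\Big).
\]
The coefficient $(2b-2)(r-M)$ equals $10d$ at $r_+$ in case (a), and $6d$ at $r_-$ in cases (b) and (c). So $(2b-2)(r-M)+C|\Delta|$ is bounded below by a positive constant on the whole range of $r$. Since $|\Delta|\|X\|^2\le E$, Young's inequality gives the first part of \eqref{eq:diff}. The second part follows from the formula for $\mathcal J$ and Young's inequality.

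\end{document}
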